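\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort&compress]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vep}{\varepsilon}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bone}{\boldsymbol 1}
\newcommand{\bzero}{\boldsymbol 0}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\sz}{\langle\bx\rangle}
\newcommand{\hm}{\hat m}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z_+^2}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Joint Power Laws in Finite Networks]{Joint Power Laws for In- and Out-Degree in Finite Preferential Attachment Networks}
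\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting distribution of in- and out-degree in the directed preferential attachment model is known to be jointly regularly varying. We prove that the graph with $n$ edges obeys the same joint power law at every scale at which this is possible, with Gaussian fluctuations, for all parameters that produce two heavy tails. The proof rests on a moment bound and a normal approximation for degree counts which are uniform over all sets of degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We pursue two goals: (i) to compare the degree counts of a directed preferential attachment graph with their limiting frequencies, uniformly over all sets of degrees, and (ii) to use the comparison to find the exact range in which a finite graph exhibits the joint power law of in- and out-degree.

In the model of \cite{krapivsky} and \cite{bbcr}, the number of nodes with in-degree $i$ and out-degree $j$ in the graph $G(n)$ with $n$ edges is $nf_{ij}+o(n)$. The main theorem of \cite{rs}, proved there by Tauberian methods and in \cite{srtdww} by direct computation, says that $(f_{ij})$ is non-standard regularly varying. When the two degrees are divided by $h^{c_1}$ and $h^{c_2}$ and the mass is multiplied by $h$, an explicit tail measure $\nu$ appears as $h\to\infty$. \cite{wr18} proved the corresponding statement for the mass function. In these results $n$ tends to infinity before $h$ does, so they do not say at which scales a given graph follows the power law.

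For the graph itself, put $h=n/k_n$, so that about $k_n$ nodes are in the tail. \cite{wr20} proved convergence of the joint tail empirical measure when $k_n$ is at least of order $(n\log n)^{1/2}$, in the submodel where every edge brings a new node. In the full model, \cite{grechnikov} showed that the number of nodes of one given in-degree is concentrated as long as its mean is much larger than $\log^2n$. Joint counts of fixed degrees are asymptotically normal by \cite{wr17}. More is known for undirected graphs. \cite{bl} proved concentration for the preferential attachment tree that is sharp up to logarithmic factors. For a model with a fixed number of edges per node, \cite{wang26} recently obtained a variance bound, a central limit theorem for Lipschitz functions of the scaled degree, and asymptotic normality of the Hill estimator, for arbitrarily slowly growing $k_n$. In that model the degree is one-dimensional and the attachment probabilities have deterministic denominators. In the directed model the denominators are random, and their fluctuations contribute to the limit.

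Our basic result, Theorem \ref{t:uniform}, implies that the number $N_A(n)$ of nodes with degree pair in an arbitrary set $A$ satisfies
\begin{equation}\label{e:intro}
\|N_A(n)-nf(A)\|_p\le C_p\bigl(1+nf(A)\bigr)^{1/2},\qquad p<\infty,
\end{equation}
where $f(A)=\sum_{(i,j)\in A}f_{ij}$. It also shows that $N_A(n)-nf(A)$ is within Wasserstein distance $C(1+nf(A))^{1/4}$ of an explicit normal law. The constants depend neither on $n$ nor on $A$. From this we deduce Theorem \ref{t:main}, which strengthens the theorem of \cite{rs}. For $k_n=o(n)$, the joint tail empirical measure of $G(n)$ converges to $\nu$ if and only if $k_n\to\infty$, and a functional central limit theorem holds on this whole range. Edges between existing nodes and zero offsets are allowed. We also show that the count of any single large degree pair is asymptotically Poisson, and we obtain limit theorems for the two Hill estimators.

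We use no transforms. The proof follows a test function backwards along the semigroup of the limiting birth process. Birth processes are an established tool here \citep{ags,wr20}, and our martingale is a relative of those in \cite{bl} and \cite{wang26}. What makes the bounds uniform is a smoothing estimate for the semigroup, which controls the effect of the random denominators by a fractional power of the quantity being estimated.

Section \ref{sec:model} describes the model and fixes notation. The uniform approximation is stated and proved in Section \ref{sec:uniform}. Section \ref{sec:appl} applies it to the tail measure, to single degree pairs and to the Hill estimators.

\section{The model and its limiting degree distribution}\label{sec:model}

\subsection{Growth of the graph.}
The parameters are $\alpha,\beta,\gamma\in[0,1)$ with sum $1$ and offsets $\delta_1=\delta_{\rm in}\ge0$ and $\delta_2=\delta_{\rm out}\ge0$. The index $\ell=1$ always refers to in-degree and $\ell=2$ to out-degree. For $\bx\in\ZZ$ put $r_\ell(\bx)=x_\ell+\delta_\ell$. The graph $G(m)$ has $m$ edges and $N(m)$ nodes, and its node $v$ has degree pair $\bD_v(m)$. The initial graph $G(n_0)$ is fixed. We take $n_0\ge1$, which loses nothing because one can condition on the first step.

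Step $m$ produces $G(m+1)$ from $G(m)$. Given the past, three objects are drawn independently. The first is a \emph{type} $\bchi_m=(\chi^1_m,\chi^2_m)$, equal to $(1,0)$, $(1,1)$, $(0,1)$ with probabilities $\alpha,\beta,\gamma$. The other two are nodes $v^1_m,v^2_m$, where $v^\ell_m=v$ with probability
$$
r_\ell(\bD_v(m))/W^\ell_m,\qquad W^\ell_m=m+\delta_\ell N(m).
$$
The new edge ends at $v_m^1$ if $\chi^1_m=1$ and at a new node otherwise. It starts at $v^2_m$ if $\chi^2_m=1$ and at a new node otherwise. Thus $\eta_m=1-\chi_m^1\chi_m^2$ indicates the birth of a node, whose degree pair is then $\bone-\bchi_m$. Set
$$
a_1=\alpha+\beta,\qquad a_2=\beta+\gamma,\qquad
\lambda_\ell=1+\delta_\ell(1-\beta),\qquad c_\ell=a_\ell/\lambda_\ell .
$$
Throughout we assume
\begin{equation}\label{e:assume}
\gamma+\delta_1>0,\qquad \alpha+\delta_2>0,
\end{equation}
which is equivalent to $c_1,c_2<1$. If \eqref{e:assume} fails, one of the two degrees is zero for every node outside $G(n_0)$ and there is no joint power law.

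\subsection{The limit.}
Let $\nabla_\ell\phi(\bx)=\phi(\bx+\be_\ell)-\phi(\bx)$, where $\be_1,\be_2$ are the unit vectors, and let
$$
L_\ell=r_\ell\nabla_\ell,\qquad L=c_1L_1+c_2L_2 .
$$
The operator $L$ generates the semigroup $P_t$ of two independent linear birth processes with immigration. Starting from $\bx$, coordinate $\ell$ grows in time $t$ by a negative binomial amount $J$:
\begin{equation}\label{e:nb}
P[J=j]=\binom{r+j-1}{j}e^{-r\tau}(1-e^{-\tau})^j,\qquad r=r_\ell(\bx),\ \tau=c_\ell t,
\end{equation}
with $J=0$ if $r=0$. The limiting frequencies $f_{ij}$ are the atoms of
\begin{equation}\label{e:f}
f=\int_0^\infty e^{-t}\rho P_t\,dt,\qquad \rho=\gamma\epsilon_{(1,0)}+\alpha\epsilon_{(0,1)} .
\end{equation}
This is the representation of \cite{srtdww}. We may take \eqref{e:f} as the definition of $f$, since \eqref{e:intro} identifies it as the limit. The limiting degree distribution is $f/(1-\beta)$.

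By \eqref{e:nb}, for every $p>0$,
\begin{equation}\label{e:nbmom}
\rho P_t(x_\ell^p)\le C_pe^{c_\ell pt}.
\end{equation}
We have $f(r_\ell)=\lambda_\ell$, because $P_tr_\ell=e^{c_\ell t}r_\ell$ and $\rho(r_\ell)=\lambda_\ell-a_\ell$. It also follows from \eqref{e:f} that
\begin{equation}\label{e:ffacts}
\rho\le Cf,\qquad fP_t\le e^tf,\qquad f(L\phi)=f(\phi)-\rho(\phi)\quad\text{for bounded }\phi .
\end{equation}

\subsection{Summary of notation.}
Fix $\vep\in(0,1/5]$ with $\max(c_1,c_2)<1-\vep$.
$$
\begin{array}{ll}
\epsilon_{\bx},\ \mu(g) & \text{The unit mass at $\bx$, and the integral of $g$ against a measure $\mu$.}\\[1.5mm]
\mu_m,\ Z_m & \mu_m=\sum_{v}\epsilon_{\bD_v(m)}\text{ and }Z_m=\mu_m-mf.\\[1.5mm]
Y_m & N(m)-(1-\beta)m,\text{ so that }W_m^\ell=\lambda_\ell m+\delta_\ell Y_m\ge m.\\[1.5mm]
\sz & 1+x_1+x_2.\\[1.5mm]
q,\ \sigma & q=1/(1-\vep)\text{ and }\sigma=(1+\vep)/2=1-1/(2q)\in(1/2,3/5].\\[1.5mm]
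w(t),\ \omega(u) & w(t)=1+1/t\text{ and }\omega(u)=\min(u^{1/5},u^\sigma).\\[1.5mm]
O(a),\ O_{L^p}(a) & \text{A quantity bounded by $Ca$ surely, respectively in $L^p$ norm.}\\[1.5mm]
d_2 & \text{The Wasserstein distance $\inf\|X-X'\|_2$, taken over couplings.}
\end{array}
$$
Constants $C$ may depend on the parameters, on $G(n_0)$ and on the order of the moment considered. In Section \ref{sec:uniform} they never depend on $n$ or on the test function. Note that $f(\sz^q)<\infty$ by \eqref{e:nbmom}, that $\mu_m(\sz)\le Cm$, and that $\mu_m$ is carried by $\{\sz\le2m+1\}$.

\section{A uniform approximation theorem for degree counts}\label{sec:uniform}

\subsection{The variance and the result.}\label{sub:result}
In this section $g:\ZZ\to[-1,1]$ is arbitrary. Let $\bchi,\bX^1,\bX^2$ be independent, where $\bchi$ is a type and $\bX^\ell$ has the law $r_\ell f/\lambda_\ell$. Put $\eta=1-\chi^1\chi^2$ and define
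\begin{gather}
y_\ell(t)=E\nabla_\ell P_tg(\bX^\ell)=\lambda_\ell^{-1}f(L_\ell P_tg),\qquad
z(t)=\sum_\ell c_\ell\delta_\ell\int_0^ty_\ell(u)\,du,\label{e:yz}\\
\xi(t)=\sum_\ell\chi^\ell\nabla_\ell P_tg(\bX^\ell)+\eta\bigl(P_tg(\bone-\bchi)-z(t)\bigr),\qquad
\Sigma(g)=\int_0^\infty e^{-t}\Var\xi(t)\,dt.\notag
\end{gather}
One may think of $\xi(t)$ as the effect of step $ne^{-t}$ on $\mu_n(g)$. The term $z(t)$ accounts for the edges that a new node later diverts from the other nodes.

\begin{theorem}\label{t:uniform}
Assume \eqref{e:assume} and let $p\ge2$. There are constants $C_p$ and $C$ such that for all $n>n_0$ and all $g:\ZZ\to[-1,1]$,
\begin{align}
\|\mu_n(g)-nf(g)\|_p&\le C_p\bigl(1+nf(|g|)\bigr)^{1/2},\label{e:moment}\\
d_2\bigl(\mu_n(g)-nf(g),\,\mathcal N(0,n\Sigma(g))\bigr)&\le C\bigl(1+nf(|g|)\bigr)^{1/4}.\label{e:gauss}
\end{align}
\end{theorem}

Theorem \ref{t:poisson} below shows that the exponent $1/2$ cannot be lowered. We do not claim that $1/4$ is optimal.

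We need a second expression for $\Sigma$. Let $\bzeta(t)$ be the vector with entries $y_1(t),y_2(t),z(t)$ and $P_tg(\bx)$, $\bx\in\supp\rho$. On such vectors define the quadratic form
$$
\Psi(y_1,y_2,z,\phi)=\Var\Bigl(\sum_\ell\chi^\ell y_\ell+\eta\bigl(\phi(\bone-\bchi)-z\bigr)\Bigr)-\sum_\ell a_\ell y_\ell^2-\rho(\phi^2).
$$
Conditioning on $\bchi$ gives, with $\phi=P_tg$,
\begin{equation}\label{e:varxi}
\Var\xi(t)=\sum_\ell a_\ell E\bigl(\nabla_\ell\phi(\bX^\ell)\bigr)^2+\rho(\phi^2)+\Psi(\bzeta(t)).
\end{equation}
The sum over $\ell$ equals $f(L(\phi^2)-2\phi L\phi)$. By \eqref{e:ffacts}, the first two terms on the right therefore add up to $-e^t\frac{d}{dt}[e^{-t}f((P_tg)^2)]$. Hence
\begin{equation}\label{e:Sigma}
\Sigma(g)=f(g^2)+\int_0^\infty e^{-t}\Psi(\bzeta(t))\,dt .
\end{equation}

\subsection{Preliminary estimates.}
The first lemma is the smoothing estimate. It is essential that exponents $\theta>1/2$ are allowed.

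\begin{lemma}\label{l:smooth}
For $t>0$ and $\theta\in[1/2,3/4]$, at every $\bx$,
$$
|L_\ell P_tg|\le C\sz^{1/2}\bigl(w(t)P_t|g|\bigr)^\theta,\qquad
|L_\ell L_{\ell'}P_tg|\le C\sz\,w(t)\bigl(P_t|g|\bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Regard the two values of $\tau$ in \eqref{e:nb} as separate variables. By the backward equation, $L_\ell$ acts on $P_tg$ as differentiation in the $\ell$th of them. Put $u=e^\tau-1$ and $w_0=1+1/u\le Cw(t)$. Differentiating \eqref{e:nb} once or twice multiplies it by
$$
S=(J-ru)/u\qquad\text{or}\qquad \tilde S=S^2-J(1+u)/u^2 .
$$
The first four cumulants of $J$ are $ru$, $ru(1+u)$, $ru(1+u)(1+2u)$ and $ru(1+u)(1+6u+6u^2)$. They give
$$
ES^2=rw_0,\qquad ES^4\le3r^2w_0^2+6rw_0^3,\qquad E\tilde S^2=rw_0(1+2w_0+2rw_0).
$$
Interpolation between the first two yields $\|S\|_{1/(1-\theta)}\le C(1+r)^{1/2}w_0^\theta$. The first claim follows from H\"older's inequality and $|g|^{1/\theta}\le|g|$. The second follows from the Cauchy--Schwarz inequality, applied with $\tilde S$ if $\ell=\ell'$ and with the product of the two independent variables $S$ otherwise.
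\end{proof}

\begin{lemma}\label{l:zeta}
For $t>0$ we have $|\bzeta(t)|+|\bzeta'(t)|\le C\omega\bigl(w(t)e^tf(|g|)\bigr)$.
\end{lemma}

\begin{proof}
Write $b=w(t)e^tf(|g|)$. Lemma \ref{l:smooth} with $\theta=\sigma$, H\"older's inequality and \eqref{e:ffacts} give
$$
f(|L_\ell P_tg|)\le Cf(\sz^q)^{1-\sigma}\bigl(w(t)f(P_t|g|)\bigr)^\sigma\le Cb^\sigma .
$$
The left side is also at most $2\lambda_\ell$, so it is at most $C\omega(b)$. This bounds $y_\ell$ and $z'$. Since $\rho\le Cf$, it also bounds $\rho(|L_\ell P_tg|)$, and hence the derivative of $P_tg$ on $\supp\rho$. Further, $\rho(|P_tg|)\le C\min(1,b)\le C\omega(b)$. As $L_\ell$ commutes with the semigroup,
\begin{equation}\label{e:yrho}
y_\ell(t)=\lambda_\ell^{-1}\int_0^\infty e^{-u}\rho(L_\ell P_{t+u}g)\,du,
\end{equation}
so $y_\ell'(t)=y_\ell(t)-\lambda_\ell^{-1}\rho(L_\ell P_tg)$ obeys the bound as well. For $z$, use $\int_0^t(w(u)e^u)^\theta du\le Ce^{\theta t}$ with $\theta=1/5$ and with $\theta=\sigma$.
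\end{proof}

\begin{lemma}\label{l:graph}
Let $\Xi_m=m^{-1}\mu_m(\sz^q)\ge1$. For every $p$ we have $\|Y_m\|_p\le Cm^{1/2}$ and $\|\Xi_m\|_p\le C$. For integers $p>1/c_\ell$ we have $E\mu_m(x_\ell^p)\le Cm^{c_\ell p}$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the variables $Y_m/\sqrt m$ have bounded sub-Gaussian norms. Now
$$
\frac{\chi_j^\ell}{W_j^\ell}-\frac{c_\ell}j=\frac{\chi_j^\ell-a_\ell}{\lambda_\ell j}+O\Bigl(\frac{|Y_j|}{j^2}\Bigr).
$$
Let $\Theta$ be the supremum over $u<m$ of the absolute value of the sum of these terms over $u\le j<m$. It is sub-Gaussian, by the maximal form of Hoeffding's inequality for the first term and the triangle inequality for the second.

Condition on all types. Step $j$ multiplies the mean of the rising factorial $r(r+1)\cdots(r+p-1)$, $r=r_\ell(\bD_v)$, by $1+p\chi_j^\ell/W_j^\ell$. So the $\ell$th degree at time $m$ of a node first present at time $u$ has conditional $p$th moment at most $Ce^{p\Theta}(m/u)^{c_\ell p}$. Its unconditional $L^p$ norm is thus at most $C(m/u)^{c_\ell}$, where we count the degree as zero if there is no such node. The last two claims follow by summing over $u$, with Minkowski's inequality and $c_\ell q<1$ in the case of $\Xi_m$.
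\end{proof}

\subsection{Proof of the moment bound.}\label{sub:moment}
Fix $n$ and $g$, and put
$$
k=1+nf(|g|),\quad t_m=\log(n/m),\quad \phi_m=P_{t_m}g,\quad I_m=[t_{m+1},t_m],\quad \hm=\min(m,n-m).
$$
The length of $I_m$ is $|I_m|=\log(1+1/m)$. Sums over $m$ run from $n_0$ to $n-1$, and $E_m$ is expectation given the history of the graph up to $G(m)$. Since $\sigma>1/2$, for every $\kappa\ge1$,
\begin{equation}\label{e:sums}
\sum_m\frac{\omega(\kappa/\hm)}{\hm^{1/2}}\le C\kappa^{1/2},\qquad
\sum_m\frac{\omega(\kappa/\hm)}{\hm}\le C\kappa^{1/5},\qquad
\sum_m\omega(\kappa/\hm)^4\le C\kappa .
\end{equation}
Since $n\int_{I_m}e^{-t}dt=1$, every locally absolutely continuous $F$ satisfies
\begin{equation}\label{e:riemann}
\Bigl|\sum_mF(t_{m+1})-n\int_0^\infty e^{-t}F(t)\,dt\Bigr|\le\int_0^{t_{n_0}}|F'|\,dt+n\int_{t_{n_0}}^\infty e^{-t}|F|\,dt .
\end{equation}
If $|F|+|F'|\le C(w(t)e^tk/n)^\theta$ for a fixed $\theta\in(0,1)$, the right side is $O(k^\theta)$. In particular, by Lemma \ref{l:zeta},
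\begin{equation}\label{e:mean}
\sum_m\rho(\phi_{m+1})=nf(g)+O(k^{1/5}).
\end{equation}

\subsubsection*{1. Error terms.}
Let $K_m=1+\mu_m(P_{t_m}|g|)$ and $\kappa=\max_{n_0\le m\le n}\|K_m\|_p<\infty$. We bound everything in terms of $\kappa$ and then show that $\kappa\le Ck$. Define
\begin{align*}
B_m&=m^{-1}\sup_{t\in I_m}\sum_\ell\mu_m(|L_\ell P_tg|),\\
R_m&=m^{-2}\sup_{t\in I_m}\sum_{\ell,\ell'}\mu_m\bigl(|L_\ell L_{\ell'}P_tg|+(L_\ell P_tg)^2\bigr).
\end{align*}
Both are bounded by a constant, because $\mu_m(\sz)\le Cm$ and $\mu_m(\sz^2)\le Cm^2$. For $t\in I_m$ we have $\mu_m(P_t|g|)\le CK_m$, since the $t$-derivative of $P_t|g|$ is $O(\sz)$. If $m\le n-2$, then $t\ge(n-m)/(2n)$ on $I_m$, so $w(t)/m\le5/\hm$. Apply Lemma \ref{l:smooth} and H\"older's inequality, using $(P_t|g|)^{1/2}\le(P_t|g|)^\vep$ for $R_m$. We get
\begin{equation}\label{e:BR}
B_m\le C\min\bigl\{1,\ \Xi_m^{1-\sigma}(K_m/\hm)^\sigma\bigr\},\qquad
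R_m\le C\,\Xi_m^{1-\vep}\,\hm^{-1}(K_m/\hm)^\vep .
\end{equation}
For $m=n-1$ these bounds are trivial.

\subsubsection*{2. The drift.}
For a node $v$ of $G(m)$ write
\begin{gather*}
\Delta_v=\phi_{m+1}(\bD_v(m+1))-\phi_m(\bD_v(m))=\Delta_v^0+J_v,\\
\Delta_v^0=(\phi_{m+1}-\phi_m)(\bD_v(m))=-\int_{I_m}LP_tg(\bD_v(m))\,dt .
\end{gather*}
Then $\sum_v|\Delta^0_v|\le CB_m$ and $\sum_v(\Delta_v^0)^2\le CR_m$, and at most two of the $J_v$ are nonzero. The rules of the model give
$$
E_mJ_v=\Bigl(\frac{a_1L_1}{W_m^1}+\frac{a_2L_2}{W_m^2}+\frac{\beta L_1L_2}{W^1_mW^2_m}\Bigr)\phi_{m+1}(\bD_v(m)).
$$
By Taylor's formula for $\Delta_v^0$,
\begin{equation}\label{e:drift}
E_m\Delta_v=\sum_\ell\bigl(a_\ell-c_\ell|I_m|W_m^\ell\bigr)\frac{L_\ell\phi_{m+1}(\bD_v(m))}{W_m^\ell}+R_{v,m},\qquad \sum_v|R_{v,m}|\le CR_m,
\end{equation}
where
\begin{equation}\label{e:coef}
a_\ell-c_\ell|I_m|W_m^\ell=-c_\ell\delta_\ell|I_m|Y_m+O(1/m).
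\end{equation}
So $\Lambda_m:=\sum_v|E_m\Delta_v|\le Cm^{-1}(1+|Y_m|)B_m+CR_m$. For $0<\theta<1$ and any random variable $X$, H\"older's inequality gives $\|XK_m^\theta\|_p\le\|X\|_{p/(1-\theta)}\kappa^\theta$. Hence \eqref{e:BR} and Lemma \ref{l:graph} imply
\begin{equation}\label{e:norms}
\begin{gathered}
\|B_m\|_p\le C\omega(\kappa/\hm),\qquad \|R_m\|_p\le C\kappa^\vep\hm^{-1-\vep},\\
\|\Lambda_m\|_p\le C\hm^{-1/2}\omega(\kappa/\hm)+C\kappa^\vep\hm^{-1-\vep}.
\end{gathered}
\end{equation}
By \eqref{e:sums}, $\sum_m(\Lambda_m+R_m)=O_{L^p}(\kappa^{1/2})$.

\subsubsection*{3. The martingale.}
Let $b_m=\eta_m\phi_{m+1}(\bone-\bchi_m)$ be the contribution of the new node. For $n_0\le u\le n$,
\begin{equation}\label{e:doob}
\mu_u(\phi_u)=\mu_{n_0}(\phi_{n_0})+\sum_{m<u}\Bigl(\rho(\phi_{m+1})+\sum_vE_m\Delta_v\Bigr)+M_u ,
\end{equation}
where the increments of the martingale $M$ are the conditionally centered variables $b_m+\sum_vJ_v$. To control
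$$
Q=\sum_m\Bigl(\rho(\phi_{m+1}^2)+\sum_vE_mJ_v^2\Bigr),
$$
decompose $\mu_m(\phi_m^2)$ in the same way. The conditional mean increment due to node $v$ is
$$
E_m\Delta_v^2+2\phi_m(\bD_v(m))E_m\Delta_v=E_mJ_v^2-(\Delta_v^0)^2+O(|E_m\Delta_v|).
$$
Therefore, for a martingale $M'$,
\begin{equation}\label{e:Q}
\mu_n(g^2)=Q+M'_n+O_{L^p}(\kappa^{1/2}).
\end{equation}
The jump of $\phi_{m+1}^2(\bD_v)$ is at most $2|J_v|$ in absolute value. Thus $M$ and $M'$ both have bounded increments and predictable quadratic variation at most $CQ$.

Burkholder's inequality \citep[Theorem 2.11]{hh} bounds the $L^p$ norm of a martingale by a constant times the sum of the $L^p$ norms of its largest increment and of the square root of its predictable quadratic variation. So $\|M_u\|_p+\|M_n'\|_p\le C(1+\|Q\|_p^{1/2})$. Since $\mu_n(g^2)\le K_n$, \eqref{e:Q} gives $\|Q\|_p\le C\kappa+C\|Q\|_p^{1/2}$, whence $\|Q\|_p\le C\kappa$. Now \eqref{e:doob} reads
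\begin{equation}\label{e:boot}
\mu_u(\phi_u)=\sum_{m<u}\rho(\phi_{m+1})+O_{L^p}(\kappa^{1/2}),\qquad n_0\le u\le n .
\end{equation}
Replacing $g$ by $|g|$ changes neither $k$ nor $\kappa$. For $|g|$, \eqref{e:boot} and \eqref{e:mean} give $\kappa\le Ck+C\kappa^{1/2}$, so $\kappa\le Ck$. For $g$ and $u=n$, the same two relations now give \eqref{e:moment}. \qed

\subsection{Proof of the normal approximation.}\label{sub:gauss}
We now know that \eqref{e:norms} holds for every $p$ with $k$ in place of $\kappa$. Applying \eqref{e:moment} to $g^2$ in \eqref{e:Q}, we also have
\begin{equation}\label{e:Q2}
Q=nf(g^2)+O_{L^2}(k^{1/2}).
\end{equation}
Put $\omega_m=\omega(k/\hm)$. By Lemma \ref{l:zeta}, $|\bzeta(t_{m+1})|\le C\omega_m$. Here and in \eqref{e:ybar} the case $m=n-1$ is trivial.

\subsubsection*{1. The mean effect of an edge.}
Let
$$
S_m^\ell=\nabla_\ell\phi_{m+1}(\bD_{v_m^\ell}(m)),\qquad
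\bar y_m^\ell=E_mS_m^\ell=\mu_m(L_\ell\phi_{m+1})/W_m^\ell .
$$
We claim that
\begin{equation}\label{e:ybar}
\|\bar y^\ell_m-y_\ell(t_{m+1})\|_4\le C\min(\hm^{-1/2},\omega_m).
\end{equation}
The bound by $\omega_m$ holds because $|\bar y_m^\ell|\le B_m$. For the other bound, suppose $|\psi|\le\sz^{1/2}$. Apply \eqref{e:moment} at time $m$ on each of the sets $\{2^j\le\sz<2^{j+1}\}$ with $2^j\le2m+1$; the inequality is trivial at time $n_0$. Only $f$ charges the remaining set. Since $q>1$,
$$
\|Z_m(\psi)\|_4\le C\sum_{2^j\le2m+1}2^{j/2}(1+m2^{-jq})^{1/2}+mf\bigl(\sz^{1/2}1_{\{\sz>2m+1\}}\bigr)\le Cm^{1/2}.
$$
Lemma \ref{l:smooth} with $\theta=1/2$ then gives $\|Z_m(L_\ell\phi_{m+1})\|_4\le C(mw(t_{m+1}))^{1/2}\le Cm\hm^{-1/2}$. The claim follows from $|y_\ell|\le2$ and
$$
W_m^\ell\bigl(\bar y^\ell_m-y_\ell(t_{m+1})\bigr)=Z_m(L_\ell\phi_{m+1})-\delta_\ell Y_my_\ell(t_{m+1}).
$$

\subsubsection*{2. The drift as a martingale.}
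By \eqref{e:drift} and \eqref{e:coef},
$$
\sum_vE_m\Delta_v=-Y_m|I_m|\sum_\ell c_\ell\delta_\ell\bar y_m^\ell+O(B_m/m+R_m).
$$
The error terms sum to $O_{L^2}(k^{1/5})$. With $\theta=1/(4\sigma)$, replacing $\bar y_m^\ell$ by $y_\ell(t_{m+1})$ changes the sum over $m$ in $L^2$ by at most
$$
C\sum_m\hm^{-1/2}\,\hm^{-(1-\theta)/2}(k/\hm)^{\sigma\theta}=Ck^{1/4}\sum_m\hm^{-1-\theta\vep/2}\le Ck^{1/4}.
$$
The main term has become $-Y_m|I_m|z'(t_{m+1})$. Replacing $|I_m|z'(t_{m+1})$ by $z(t_m)-z(t_{m+1})$ costs at most $C\sum_mm^{-1/2}\int_{I_m}|\bzeta'|\,dt\le Ck^{1/5}$ in $L^2$. Since $z(t_n)=0$, summation by parts gives
$$
\sum_mY_m\bigl(z(t_m)-z(t_{m+1})\bigr)=Y_{n_0}z(t_{n_0})+\sum_m(\eta_m-E\eta_m)z(t_{m+1}),
$$
and the first term on the right is $O(k^{1/5})$.

Next, $\sum_vJ_v=\sum_\ell\chi_m^\ell S_m^\ell+U_m$, where the correction for a loop is
$$
U_m=\chi_m^1\chi_m^21_{\{v_m^1=v_m^2\}}\nabla_1\nabla_2\phi_{m+1}(\bD_{v_m^1}(m)).
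$$
We have $|U_m|\le4$ and $E_m|U_m|\le R_m$, so $\sum_m(U_m-E_mU_m)=O_{L^2}(k^{\vep/2})$. Inserting these estimates and \eqref{e:mean} in \eqref{e:doob}, we obtain
\begin{equation}\label{e:lin}
Z_n(g)=\sum_m\tilde\xi_m+O_{L^2}(k^{1/4}),
\end{equation}
where $\tilde\xi_m=\xi_m-E_m\xi_m$ and $\xi_m=\sum_\ell\chi_m^\ell S_m^\ell+b_m-\eta_mz(t_{m+1})$.

\subsubsection*{3. The quadratic variation.}
Let $\bar\bzeta_m$ be $\bzeta(t_{m+1})$ with $y_\ell(t_{m+1})$ replaced by $\bar y_m^\ell$. As in \eqref{e:varxi},
$$
E_m\tilde\xi_m^2=\sum_\ell a_\ell E_m(S_m^\ell)^2+\rho(\phi_{m+1}^2)+\Psi(\bar\bzeta_m).
$$
The variables $\sum_vJ_v^2$ and $\sum_\ell\chi_m^\ell(S_m^\ell)^2$ differ only when a loop is created, and then by at most $2|S_m^1S_m^2|+C|U_m|$. Their conditional means therefore differ by $O(R_m)$. By \eqref{e:ybar} and \eqref{e:sums},
$$
\sum_mE\bigl|\Psi(\bar\bzeta_m)-\Psi(\bzeta(t_{m+1}))\bigr|\le C\sum_m\hm^{-1/2}\omega_m\le Ck^{1/2}.
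$$
Lemma \ref{l:zeta} allows us to apply \eqref{e:riemann} to $F=\Psi(\bzeta)$ with $\theta=2/5$. Together with \eqref{e:Q2} and \eqref{e:Sigma}, this gives
\begin{equation}\label{e:qv}
E\Bigl|\sum_mE_m\tilde\xi_m^2-n\Sigma(g)\Bigr|\le Ck^{1/2}.
\end{equation}
Moreover, $\sum_mE\tilde\xi_m^4\le C(EQ+\sum_mER_m+\sum_m\omega_m^4)\le Ck$. By orthogonality of martingale differences, \eqref{e:qv} thus remains true with $\tilde\xi_m^2$ in place of $E_m\tilde\xi_m^2$.

We finish with the Skorokhod embedding of martingales \citep[Theorem A.1]{hh}. It provides a Brownian motion $\mathsf B$ and increasing stopping times, with gaps $\tau_m$, such that the increments $\xi_m'$ of $\mathsf B$ between them have the joint law of the $\tilde\xi_m$, the variables $\tau_m-(\xi_m')^2$ are martingale differences, and $E\tau_m^2\le CE\tilde\xi_m^4$. For $T=\sum_m\tau_m$ we get
$$
E\bigl(\mathsf B(T)-\mathsf B(n\Sigma(g))\bigr)^2=E|T-n\Sigma(g)|\le Ck^{1/2}.
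$$
With \eqref{e:lin}, this proves \eqref{e:gauss}. \qed

\section{Application to the joint power law}\label{sec:appl}

\subsection{The tail measure and the limiting variance.}
Let $\Gamma_r$ and $\Gamma'_{r'}$ denote independent standard gamma variables with shapes $r$ and $r'$, a variable of shape zero being $0$. For a bounded Borel function $g$ on $[0,\infty)^2$ and $s\in\mathbb R$ put
$$
P_s^*g(\bx)=Eg\bigl(e^{c_1s}\Gamma_{r_1(\bx)},\,e^{c_2s}\Gamma'_{r_2(\bx)}\bigr),
$$
and define a measure $\nu$ by $\nu(g)=\int_{\mathbb R}e^{-s}\rho(P_s^*g)\,ds$ for $g\ge0$. Then $\nu\{x_\ell>u\}=C_\ell u^{-1/c_\ell}$ with constants $C_1,C_2\in(0,\infty)$. If $\delta_1,\delta_2>0$, taking $e^{c_1s}$ as the variable of integration shows that $\nu=\gamma V_1+\alpha V_2$, where $V_1,V_2$ are the measures in the theorem of \cite{rs}. If $\delta_1=\delta_2=0$, then $\nu$ is carried by the axes.

Let $\mathcal C$ be the space of bounded Borel functions on $[0,\infty)^2$ that vanish near $\bzero$ and are $\nu$-almost everywhere continuous. For $g\in\mathcal C$ define $\bzeta^*(s)$ in the same way as $\bzeta(t)$, with $P_s^*g$ in place of $P_tg$ and with the integral in \eqref{e:yz} taken over $(-\infty,s]$. Set
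\begin{equation}\label{e:Sigmastar}
\Sigma^*(g)=\nu(g^2)+\int_{\mathbb R}e^{-s}\Psi(\bzeta^*(s))\,ds .
\end{equation}
The convergence of these integrals is shown below.

\subsection{Joint regular variation in the finite graph.}
Write $g_h(\bx)=g(x_1/h^{c_1},x_2/h^{c_2})$. Given $k_n>0$, put $h_n=n/k_n$ and define the tail empirical measure and its fluctuation by
$$
\nu_n(g)=k_n^{-1}\mu_n(g_{h_n}),\qquad \GG_n(g)=\sqrt{k_n}\,\bigl(\nu_n(g)-h_nf(g_{h_n})\bigr).
$$

\begin{theorem}\label{t:main}
Assume \eqref{e:assume} and let $k_n/n\to0$.
\begin{enumerate}
\item[(i)] For $g\in\mathcal C$, $hf(g_h)\to\nu(g)$ as $h\to\infty$.
\item[(ii)] We have $\nu_n\to\nu$ in probability, vaguely on $[0,\infty]^2\setminus\{\bzero\}$, if and only if $k_n\to\infty$. In that case $\nu_n(g)\to\nu(g)$ in $L^p$ for all $g\in\mathcal C$ and $p<\infty$.
\item[(iii)] If $k_n\to\infty$, the finite-dimensional distributions of $\GG_n$ converge to those of a centered Gaussian process $\GG$, linear on $\mathcal C$, with $\Var\GG(g)=\Sigma^*(g)$. This variance is positive whenever $\nu(g^2)>0$.
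\item[(iv)] If $k_n\to\infty$, then for each $u_0>0$ the process $\bu\mapsto\GG_n(1_{[\bzero,\bu]^c})$ converges weakly in $\ell^\infty([u_0,\infty]^2)$ to a continuous version of $\bu\mapsto\GG(1_{[\bzero,\bu]^c})$.
\end{enumerate}
\end{theorem}

For positive offsets, part (i) is the regular variation statement of \cite{rs} and \cite{srtdww}. The improvement lies in parts (ii)--(iv).

\begin{proof}
(i) Fix $s$ and $\bx\in\supp f$, and let $t=s+\log h$. The variable in \eqref{e:nb} satisfies $e^{-\tau}J\Rightarrow\Gamma_r$ as $\tau\to\infty$. The law defining $P_s^*g(\bx)$ is equivalent to Lebesgue measure on the open quadrant or on an open half-axis, according to which $r_\ell(\bx)$ are positive. The set of such $\ell$ does not change along a path of the birth process, so this law is absolutely continuous with respect to $\nu$. Hence
\begin{equation}\label{e:ptwise}
P_{s+\log h}\,g_h(\bx)\to P_s^*g(\bx),\qquad h\to\infty .
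\end{equation}
As $g$ vanishes near $\bzero$, Markov's inequality and \eqref{e:nbmom} with $p$ large give
\begin{equation}\label{e:dom}
\rho(P_t|g_h|)\le C\min(1,e^{4s}),
\end{equation}
where constants may now depend on $g$. Dominated convergence in \eqref{e:f} proves (i).

(ii) If $k_n\to\infty$, then (i) and \eqref{e:moment} give $\|\GG_n(g)\|_p\le C$, and the convergence follows. Conversely, suppose that $\nu_n\to\nu$ and that $k_n\le K$ along a subsequence. Choose $u$ with $0<\nu\{x_1>u\}<1/K$. Along the subsequence, $\nu_n\{x_1>u\}$ is either $0$ or at least $1/K$, a contradiction.

(iii) Let $y_\ell$ and $\bzeta$ correspond to $g_h$, and again let $t=s+\log h>0$. By \eqref{e:yrho}, Lemma \ref{l:smooth} and \eqref{e:dom},
$$
|y_\ell(t)|\le C\int_0^\infty e^{-u}w(u)^{1/2}\min(1,e^{2(s+u)})\,du\le C\min(1,e^s).
$$
So $|\bzeta(t)|\le C\min(e^s,1+|s|)$, and \eqref{e:ptwise} with dominated convergence gives $\bzeta(s+\log h)\to\bzeta^*(s)$. Using dominated convergence once more in \eqref{e:Sigma}, we get $h\Sigma(g_h)\to\Sigma^*(g)$. By \eqref{e:gauss},
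$$
d_2\bigl(\GG_n(g),\,\mathcal N(0,h_n\Sigma(g_{h_n}))\bigr)\le Ck_n^{-1/4}.
$$
Joint convergence follows by the Cram\'er--Wold device.

For positivity, note that $\Var\xi(t)\ge\sum_\ell a_\ell\Var\nabla_\ell P_tg_h(\bX^\ell)$. Fatou's lemma gives
\begin{equation}\label{e:fatou}
\Sigma^*(g)\ge\sum_\ell a_\ell\int_{\mathbb R}e^{-s}\Var\nabla_\ell P_s^*g(\bX^\ell)\,ds .
\end{equation}
Suppose $\Sigma^*(g)=0$. Then for some $s$ and both $\ell$, the function $\nabla_\ell P_s^*g$ is constant on the support of $\bX^\ell$. This support is stable under adding $\be_\ell$ and $g$ is bounded, so the constant is zero. Thus, for $\bx\in\supp\rho$, the function $P_s^*g$ is constant on the states accessible from $\bx$. Raising the shape of a gamma law by $i$ tilts it by the $i$th power. With $\Gamma=\Gamma_{r_1(\bx)}$ and $\Gamma'=\Gamma'_{r_2(\bx)}$ we therefore have
$$
E\bigl[\bigl(g(e^{c_1s}\Gamma,e^{c_2s}\Gamma')-P_s^*g(\bx)\bigr)\Gamma^i(\Gamma')^j\bigr]=0,\qquad i,j\ge0 .
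$$
Gamma laws have exponential moments, so $g(e^{c_1s}\Gamma,e^{c_2s}\Gamma')$ is almost surely constant. The constant is zero because $g$ vanishes near $\bzero$. Since the laws for different $s$ are equivalent, $\nu(g^2)=0$.

(iv) We use the usual chaining with brackets; see \cite{vw}. Write $k=k_n$ and $h=h_n$, and let $A(\bu)=\{\bx:x_1>u_1h^{c_1}\text{ or }x_2>u_2h^{c_2}\}$. The measure $hf$ has bounded mass on $A(u_0,u_0)$. Cutting at the quantiles of its marginals, we find for each $j\ge0$ at most $C4^j$ pairs of sets $A^-\subset A^+$ with $hf(A^+\setminus A^-)\le2^{-j}$, such that every $A(\bu)$ lies between the two sets of some pair. Let $j_n$ be the least $j$ with $2^{-j}\le k^{-3/4}$.

If $j\le j_n$ and $hf(A\triangle A')\le3\cdot2^{-j}$, then \eqref{e:moment} gives $\|k^{-1/2}Z_n(1_A-1_{A'})\|_{16}\le C2^{-j/2}$. The maximum of $C16^j$ such variables has $L^{16}$ norm at most $C2^{-j/4}$. This applies to the links between the lower brackets of a set at levels $j-1$ and $j$. At level $j_n$ we use
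$$
|Z_n(A(\bu)\setminus A^-)|\le|Z_n(A^+\setminus A^-)|+k^{1/4}.
$$
Sum over the levels, and include the links between two lower brackets at level $j$. For fixed $j$ and large $n$ we obtain
$$
\Bigl\|\sup_{hf(A(\bu)\triangle A(\bu'))\le2^{-j}}k^{-1/2}\bigl|Z_n(A(\bu))-Z_n(A(\bu'))\bigr|\Bigr\|_{16}\le C(2^{-j/4}+k^{-1/4}).
$$
By (i) and monotonicity, $hf(A(\bu)\triangle A(\bu'))\le\sum_\ell C_\ell|u_\ell^{-1/c_\ell}-(u'_\ell)^{-1/c_\ell}|+o(1)$ uniformly. The process is therefore asymptotically equicontinuous on the compact set $[u_0,\infty]^2$, and (iv) follows from (iii).
\end{proof}

For an independent sample the limiting variance would be $\nu(g^2)$, so the integral in \eqref{e:Sigmastar} is the correction due to the network. For example, if $\delta_1=0$ and $g=1_{\{x_1>1\}}$, then $\Psi(\bzeta^*(s))=-(a_1y_1^*(s)+\gamma P_s^*g(1,0))^2<0$, and the tail count fluctuates less than in an independent sample.

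\subsection{Single degree pairs.}
The next theorem places no restriction on the rate or the direction in which the degree pair grows.

\begin{theorem}\label{t:poisson}
Assume \eqref{e:assume}. If $\bx_n\in\ZZ$ and $\langle\bx_n\rangle\to\infty$, then the Kolmogorov distance between the law of $\mu_n\{\bx_n\}$ and the Poisson law with mean $nf\{\bx_n\}$ tends to zero.
\end{theorem}

\begin{proof}
Write $F_n=f\{\bx_n\}$. By passing to subsequences we may assume that $nF_n\to\lambda\in[0,\infty]$. For $j\ge1$ the probability \eqref{e:nb} is at most $C_r/j$, uniformly in $\tau$. Hence
$$
\Phi_n(\bx):=\sup_{t\ge0}\ \max_{\bx'\in\bx+\{0,1\}^2}P_t(\bx',\{\bx_n\})\to0
$$
for each $\bx$. Since $\Phi_n\le1$ and $q>1$, Lemma \ref{l:graph} and truncation give
$$
\vartheta_n:=f(\sz\Phi_n)+\sup_mm^{-1}E\mu_m(\sz\Phi_n)\to0 .
$$

Suppose $\lambda=\infty$, and take $g=1_{\{\bx_n\}}$. By Lemma \ref{l:zeta}, every entry of $\bzeta(t)$ other than $z(t)$ is bounded by $C\min\{\vartheta_n,(w(t)e^tF_n)^\sigma\}$. With $u=e^{-t}$ we have $w(t)e^t\le C/\min(u,1-u)$. So the squared norm of such an entry in $L^2(e^{-t}dt)$ is at most
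$$
C\int_0^\infty\min\{\vartheta_n,(F_n/u)^\sigma\}^2du\le C\vartheta_n^{2-1/\sigma}F_n=o(F_n).
$$
Minkowski's inequality, applied to $z(t)=\int_0^tz'(t-u)\,du$, bounds the norm of $z$ by twice that of $z'$. Hence $\Sigma(g)\sim F_n$ by \eqref{e:Sigma}, and \eqref{e:gauss} shows that $(\mu_n\{\bx_n\}-nF_n)/\sqrt{nF_n}\Rightarrow\mathcal N(0,1)$. The standardized Poisson law has the same limit, which settles this case.

Suppose $\lambda<\infty$. Fix $a\in(0,1)$, take $g=-a1_{\{\bx_n\}}$, and use the notation of Sections \ref{sub:moment} and \ref{sub:gauss}, where $k$ is now bounded. Let $\Pi_m=\prod_v(1+\phi_m(\bD_v(m)))\in(0,1]$. Then $\Pi_n=(1-a)^{\mu_n\{\bx_n\}}$, $\Pi_{n_0}\to1$, and
$$
\Pi_{m+1}=\Pi_m(1+b_m)\prod_v\Bigl(1+\frac{\Delta_v}{1+\phi_m(\bD_v(m))}\Bigr).
$$
Expand the product. Since $|b_m|+\sum_v|\Delta_v|\le C$, the terms beyond first order are bounded by a constant times the sum of products of two distinct members of the family $|b_m|,(|\Delta_v|)_v$. With $S^0=\sum_v|\Delta_v^0|\le CB_m$, that sum is at most a constant times
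$$
S^0\bigl(S^0+|S_m^1|+|S_m^2|+|b_m|\bigr)+|S_m^1S_m^2|+\bigl(|S_m^1|+|S_m^2|\bigr)|b_m|+|U_m| .
$$
The variables $S_m^1,S_m^2,b_m$ are conditionally independent, and $E_m|S_m^\ell|\le B_m$. Therefore, by \eqref{e:norms} and Lemma \ref{l:zeta},
$$
\bigl|E\Pi_{m+1}-(1+\rho(\phi_{m+1}))E\Pi_m\bigr|\le CE(\Lambda_m+R_m+B_m^2)+C\rho(|\phi_{m+1}|)^2\le C\hm^{-1-\vep/2}.
$$
The left side is also at most $E\sum_v|\Delta_v|+2\rho(|\phi_{m+1}|)\le C\vartheta_n$. Its sum over $m$ thus tends to zero, and $E\Pi_n=\prod_m(1+\rho(\phi_{m+1}))+o(1)$.

Finally, $F(t)=\rho(P_tg)$ satisfies $|F|+|F'|\le C\vartheta_n$. Taking the geometric mean with the bound of Lemma \ref{l:zeta} gives $|F|+|F'|\le C\vartheta_n^{1/2}(w(t)e^t/n)^{1/10}$. So \eqref{e:riemann} yields $\sum_m\rho(\phi_{m+1})\to-a\lambda$, and the terms of this sum are nonpositive and uniformly small. Hence $E\Pi_n\to e^{-a\lambda}$, the Poisson generating function at $1-a$.
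\end{proof}

In particular, when $f\{\bx_n\}>0$, the ratio $\mu_n\{\bx_n\}/(nf\{\bx_n\})$ tends to $1$ in probability if and only if $nf\{\bx_n\}\to\infty$. Take $\bx_n=(\lfloor u_1h_n^{c_1}\rfloor,\lfloor u_2h_n^{c_2}\rfloor)$ with $\bu>\bzero$ and integers $h_n\to\infty$. For strictly positive parameters, \cite{wr18} proved that $h_n^{1+c_1+c_2}f\{\bx_n\}$ converges to the density of $\nu$ at $\bu$. It follows that $h_n^{1+c_1+c_2}\mu_n\{\bx_n\}/n$ converges in probability to this density exactly when $h_n=o(n^{1/(1+c_1+c_2)})$.

\subsection{The Hill estimators.}
Fix $\ell$, let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the ordered $\ell$th degrees in $G(n)$, and for integers $k_n$ put
$$
H_n=\frac1{k_n}\sum_{i=1}^{k_n}\log\frac{D_{(i)}}{D_{(k_n+1)}} .
$$
The second assertion below is the directed counterpart of the theorem of \cite{wang26} and has the same growth condition.

\begin{corollary}
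Assume \eqref{e:assume}, $k_n\to\infty$ and $k_n/n\to0$. Then $H_n\to c_\ell$ in probability. If also $\sqrt{k_n}(k_n/n)^{c_\ell}\to0$, then $\sqrt{k_n}(H_n-c_\ell)$ converges in distribution to a nondegenerate centered normal law.
\end{corollary}

\begin{proof}
Write $c,k,h$ for $c_\ell,k_n,h_n$. Put $u_*=C_\ell^{\,c}$, $T_n(u)=\nu_n\{x_\ell>u\}$ and $\GG_n(u)=\GG_n(1_{\{x_\ell>u\}})$. Passage times of the birth process are sums of independent exponential variables, so \eqref{e:f} gives, for $i\ge1$,
$$
f\{x_\ell\ge i\}=\int\prod_{j=x_\ell}^{i-1}\frac{j+\delta_\ell}{j+\delta_\ell+1/c}\,\rho(d\bx)=C_\ell\,i^{-1/c}\bigl(1+O(1/i)\bigr).
$$
Thus $T_n(u)=C_\ell u^{-1/c}(1+O(h^{-c}))+k^{-1/2}\GG_n(u)$ uniformly for $u\ge u_*/2$. On the same range,
\begin{equation}\label{e:hilltail}
E|\GG_n(u)|\le Cu^{-1/(2c)} .
\end{equation}
For $u\le k^c$ this follows from \eqref{e:moment}. For $u>k^c$, Lemma \ref{l:graph} gives $kET_n(u)\le C(k^c/u)^p\le Cku^{-1/c}$, so that $E|\GG_n(u)|\le Ck^{1/2}u^{-1/c}\le Cu^{-1/(2c)}$.

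Let $\hat u=D_{(k+1)}/h^c$. Then $T_n(\hat u)\le1<T_n(\hat u-h^{-c})$. By Theorem \ref{t:main}(ii) and (iv), $\hat u\to u_*$ in probability and
$$
C_\ell\hat u^{-1/c}=1-k^{-1/2}\GG_n(u_*)+O_P(h^{-c})+o_P(k^{-1/2}).
$$
Since $H_n=\int_{\hat u}^\infty T_n(u)\,du/u$, we obtain
$$
H_n-c=k^{-1/2}\GG_n(\psi)+O_P(h^{-c})+o_P(k^{-1/2}),\qquad
\psi(\bx)=\bigl(\log(x_\ell/u_*)-c\bigr)1_{\{x_\ell>u_*\}} .
$$
For $M>u_*$ let $\psi_M\in\mathcal C$ be $\psi$ with $x_\ell$ replaced by $\min(x_\ell,M)$. By \eqref{e:hilltail}, $E|\GG_n(\psi-\psi_M)|\le CM^{-1/(2c)}$. Theorem \ref{t:main}(iii) now shows that $\GG_n(\psi)$ converges to a centered normal law with variance $\lim_{M\to\infty}\Sigma^*(\psi_M)$. This proves both convergence statements.

By Fatou's lemma, the variance is at least the right side of \eqref{e:fatou} with $g=\psi$. For each $s$, the function $P_s^*\psi(\bx)-\log x_\ell$ has a finite limit as $x_\ell\to\infty$. So $\nabla_\ell P_s^*\psi$ tends to zero without being eventually zero, and it is not constant on the support of $\bX^\ell$. The variance is therefore positive.
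\end{proof}

\begin{thebibliography}{13}

\bibitem[Athreya et~al.(2008)]{ags}
{\sc K.~Athreya, A.~Ghosh {\rm and} S.~Sethuraman} (2008): Growth of preferential attachment random graphs via continuous-time branching processes.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.\/} 118:473--494.

\bibitem[Bollob\'as et~al.(2003)]{bbcr}
{\sc B.~Bollob\'as, C.~Borgs, J.~Chayes {\rm and} O.~Riordan} (2003): Directed scale-free graphs.
\newblock In {\em Proceedings of the Fourteenth Annual ACM-SIAM Symposium on Discrete Algorithms\/}. ACM, New York, pp. 132--139.

\bibitem[Brightwell and Luczak(2012)]{bl}
{\sc G.~Brightwell {\rm and} M.~Luczak} (2012): Vertices of high degree in the preferential attachment tree.
\newblock {\em Electron. J. Probab.\/} 17. arXiv:1012.5550.

\bibitem[Grechnikov(2014)]{grechnikov}
{\sc E.~Grechnikov} (2014): The degree distribution and the number of edges between nodes of given degrees in directed scale-free graphs.
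\newblock arXiv:1408.2480.

\bibitem[Hall and Heyde(1980)]{hh}
{\sc P.~Hall {\rm and} C.~Heyde} (1980): {\em Martingale Limit Theory and Its Application\/}.
\newblock Academic Press, New York.

\bibitem[Krapivsky and Redner(2001)]{krapivsky}
{\sc P.~Krapivsky {\rm and} S.~Redner} (2001): Organization of growing random networks.
\newblock {\em Physical Review E\/} 63:066123.

\bibitem[Resnick and Samorodnitsky(2015)]{rs}
{\sc S.~Resnick {\rm and} G.~Samorodnitsky} (2015): Tauberian theory for multivariate regularly varying distributions with application to preferential attachment networks.
\newblock {\em Extremes\/} 18:349--367. arXiv:1406.6395.

\bibitem[Samorodnitsky et~al.(2016)]{srtdww}
{\sc G.~Samorodnitsky, S.~Resnick, D.~Towsley, R.~Davis, A.~Willis {\rm and} P.~Wan} (2016): Nonstandard regular variation of in-degree and out-degree in the preferential attachment model.
\newblock {\em J. Appl. Probab.\/} 53:146--161.

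\bibitem[van der Vaart and Wellner(1996)]{vw}
{\sc A.~van der Vaart {\rm and} J.~Wellner} (1996): {\em Weak Convergence and Empirical Processes\/}.
\newblock Springer, New York.

\bibitem[Wang(2026)]{wang26}
{\sc T.~Wang} (2026): Asymptotic normality of the Hill estimator in linear preferential attachment.
\newblock arXiv:2610.24413.

\bibitem[Wang and Resnick(2017)]{wr17}
{\sc T.~Wang {\rm and} S.~Resnick} (2017): Asymptotic normality of in- and out-degree counts in a preferential attachment model.
\newblock {\em Stochastic Models\/} 33:229--255.

\bibitem[Wang and Resnick(2018)]{wr18}
{\sc T.~Wang {\rm and} S.~Resnick} (2018): Multivariate regular variation of discrete mass functions with applications to preferential attachment networks.
\newblock {\em Methodol. Comput. Appl. Probab.\/} 20:1029--1042.

\bibitem[Wang and Resnick(2020)]{wr20}
{\sc T.~Wang {\rm and} S.~Resnick} (2020): Degree growth rates and index estimation in a directed preferential attachment model.
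\newblock {\em Stochastic Process. Appl.\/} 130:878--906.

\end{thebibliography}

\end{document}
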